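\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{leme}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem*{exs}{Examples}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathsf U}
\newcommand{\V}{\mathsf V}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\bN}{\overline{\nabla}}
\newcommand{\x}{{\times}}
\newcommand{\oo}{{\circ}}

\begin{document}

\begin{center}
{\Large Derived BGG reciprocity for quasireductive supergroups and cohomology of line bundles in the orthosymplectic case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\Small{\bf Abstract:} We lift the virtual BGG reciprocity of Gruson and Serganova from the Grothendieck group to the derived category. The resulting law holds in each cohomological degree, for all simple modules and for every algebraic supergroup with connected reductive even part, in any characteristic different from $2$. For complex orthosymplectic supergroups we compute all the multiplicities, as well as the composition factors of each cohomology group of each dominant line bundle on the flag supervariety.}

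{\Small{\bf Key words:} Quasireductive supergroup, BGG reciprocity, derived category, Borel--Weil--Bott theory, weight diagram.}

\section*{Introduction}

Projective modules are usually studied by cutting them into standard pieces. A reciprocity law says that the number of pieces of each kind is a decomposition number. The best known instance is the theorem of Bernstein, Gel'fand and Gel'fand \cite{BGG}, which Cline, Parshall and Scott \cite{CPS} placed in the framework of highest weight categories. For representations of a supergroup $G$ this framework applies when there are Kac modules, see Zou \cite{Z} for type I and Zubkov \cite{Zu} for $GL(m,n)$ in positive characteristic. It fails in general for orthosymplectic and queer supergroups.

Gruson and Serganova \cite[Theorem 1]{GS2} found a substitute in the Grothendieck group. Let $\mathcal E(\mu)$ be the Euler characteristic of a line bundle on $G/B$ and $b(\mu,\lambda)$ the multiplicity of the simple module $L_\lambda$ in it. They proved that the projective cover of $L_\lambda$ satisfies
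\begin{equation}\label{GS}
[P_\lambda]=\sum_{\mu+\rho\in\Lambda^+}b(\mu,\lambda)\,\mathcal E(\mu),
\end{equation}
where $\Lambda^+$ is the set of regular $G_0$-dominant weights. They assume that the characteristic is zero, that the Cartan subalgebra is even and that $\g_1\simeq\g_1^*$. Grantcharov and Serganova \cite{GrS} proved an analogue of (\ref{GS}) for $\mathfrak q(n)$ and $\mathfrak{sq}(n)$. Coulembier \cite{Co} showed for basic classical superalgebras that (\ref{GS}) comes from a filtration when the weight is relatively generic. This cannot extend to all weights, since $b(\mu,\lambda)$ may be negative.

In the first part of the paper (Sections 1--3) we remove the three assumptions, and we replace the identity by a filtration in the derived category, with no genericity condition. To every simple module $L_\mu$ we attach two bounded complexes $\Delta_\mu$ and $\bN_\mu$, both induced from parabolic subgroups. Theorem \ref{main} states that in characteristic zero $P_\lambda$ is an iterated extension of shifts of the $\Delta_\mu$, with
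$$(P_\lambda:\Delta_\mu[i])=[H^i(\bN_\mu):L_\lambda]\qquad\text{for every } i,$$
and that no shorter filtration by these objects exists. The dual statement for injective hulls holds in any characteristic other than $2$. Under the assumptions of \cite{GS2}, each term of (\ref{GS}) is the character of one layer of the filtration, and the remaining layers have character zero (Corollary \ref{shadow}).

The main tool is a stratification of the derived category by the distance from a weight to a zonotope. We borrow this idea from the theory of windows for coherent sheaves on quotient stacks, see \v Spenko and Van den Bergh \cite{SVdB} and Bu, P\u adurariu and Toda \cite{BPT}. The passage from a stratification to a reciprocity law follows the pattern of \cite{CPS} and of Bezrukavnikov's quasi-exceptional sets \cite{Be}.

The second part (Sections 4--6) concerns the complex orthosymplectic supergroups, with the Borel subgroup of \cite{GS2}. There $\Delta_\mu$ is the complex whose class is $\mathcal E(\mu)$ (Theorem \ref{ospstand}). Theorem \ref{mult} gives product formulae for the multiplicities in the reciprocity law and for the composition factors of every cohomology group of every dominant line bundle. Their alternating sums were computed in \cite[Section 8]{GS2}, and we find that these sums hide cancellations, already for $SOSP(5,4)$. Individual cohomology groups were previously computed in defect one \cite{Co}, for the one-step fibrations of \cite{GS1}, and for structure sheaves of certain flag supervarieties \cite{GGNW,SS}. Our proof uses the induction by translation functors of \cite{GS2}, together with induction functors of the kind studied on Grothendieck groups in \cite{GS3}.

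We leave two questions open: an explicit description of the windows for orthosymplectic supergroups in positive characteristic, and the extension of Theorem \ref{mult} to non-dominant line bundles.

\section{Notation and setting}

Let $\Bbbk$ be an algebraically closed field of characteristic different from $2$. Let $G$ be \emph{quasireductive}, that is, an affine algebraic supergroup whose even part $G_0$ is connected and reductive. Fix a maximal torus and opposite Borel subgroups $H_0\subset B_0,B_0^-$ of $G_0$. We write $\Lambda$ for the character lattice, $W$ for the Weyl group, $\rho_0$ for the half sum of positive even roots, $\chi^+$ for the $G_0$-dominant conjugate of $\chi$, and $m_\beta$ for the multiplicity of the weight $\beta$ in $\g_1$.

Morphisms of modules are even. The simple $G$-modules are denoted by $L_\lambda$, where $\lambda$ runs over an abstract index set, and their injective hulls by $I_\lambda$. In characteristic zero, $I_\lambda$ is finite-dimensional and $L_\lambda$ has a projective cover $P_\lambda$, the dual of the injective hull of $L_\lambda^*$ \cite{Se}.

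Let $D(G)$ be the bounded derived category of finite-dimensional modules. It is a full subcategory of the derived category of all rational modules, and its idempotents split \cite{BS}. We put $\Hom^\bullet(X,X')=\bigoplus_i\Hom(X,X'[i])$ and $H_i(X)=H^{-i}(X)$. The fibre of a morphism is its cone shifted by $[-1]$. An object $X$ is \emph{filtered} by a list of objects if there are morphisms $0=X_0\to\dots\to X_n=X$ whose cones form that list, in some order.

Fix a $W$-invariant Euclidean product $\langle\,,\rangle$ on $\Lambda_{\mathbb R}$. Given $\xi\in\Lambda_{\mathbb R}$, call $\langle\xi,\chi\rangle$ the \emph{$\xi$-degree} of $\chi$. A cocharacter with the same signs as $\xi$ on the weights of $\g$ defines opposite parabolic subgroups $Q^\pm_\xi=M_\xi\ltimes U^\pm_\xi$. The Weyl group of $M_\xi$ is the stabilizer $W_\xi$, and an $M_\xi$-module $X$ is the direct sum of its components $X_h$ of $\xi$-degree $h$. For a parabolic subgroup $Q$, restriction $D(G)\to D(Q)$ has the right adjoint $R\Ind_Q^G$ and the left adjoint
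$$\Gamma(G/Q,N)=(R\Ind_Q^GN^*)^*.$$
Both are transitive and commute with tensoring by objects of $D(G)$. The homology groups of the latter are the modules $\Gamma_i(G/Q,N)$ of \cite{GS1,GS2}.

We use the following known facts.

\begin{itemize}
\item[(F1)] For a $Q$-module $N$, the restriction of $R\Ind_Q^GN$ to $G_0$ is filtered by the complexes $R\Ind_{Q_0}^{G_0}(N\otimes\bigwedge^l(\g_1/\mathfrak q_1)^*)$, $l\ge0$. The map to the factor $l=0$ is restriction of sections to $G_0/Q_0$. The functor $\Ind_{G_0}^G$ is exact and preserves finite dimensionality. See \cite[Section 2]{Br}, whose hypotheses on quotients hold by \cite{MT}.

\item[(F2)] For $G_0$-dominant $\chi$, the complex $R\Ind_{B_0^-}^{G_0}\chi$ is a module $H^0_{G_0}(\chi)$ of highest weight $\chi$. For $G_0$-dominant $\xi$, its part of maximal $\xi$-degree restricts isomorphically to $H^0_{(M_\xi)_0}(\chi)$ \cite[II.4.5, II.5.21]{J}.

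\item[(F3)] For any $\chi\in\Lambda$, if $\chi'$ is a $G_0$-dominant weight of $R^i\Ind_{B_0^-}^{G_0}\chi$, then $\chi'+\rho_0$ lies in the convex hull of $W(\chi+\rho_0)$. This follows from strong linkage \cite[II.6.13]{J}.

\item[(F4)] Let $\pi$ be a finite set of $G_0$-dominant weights, closed downwards in the dominance order. The largest submodule $\Bbbk[G_0]_\pi\subset\Bbbk[G_0]$ with dominant weights in $\pi$ is finite-dimensional. Its inclusion induces an isomorphism on $\Ext^\bullet_{G_0}(X,-)$ whenever the dominant weights of $X$ lie in $\pi$ (Donkin, see \cite[II.A]{J}).
\end{itemize}

\begin{leme}\label{weight}
Let $N$ be an $M_\xi$-module of $\xi$-degree $h$, inflated to $Q_\xi^\pm$. If $X$ is a module over $Q_\xi^-$, respectively $Q_\xi^+$, with $\xi$-degrees at most $h$, then restriction gives
$$\Ext^\bullet_{Q^-_\xi}(X,N)\simeq\Ext^\bullet_{M_\xi}(X_h,N),\qquad
\Ext^\bullet_{Q^+_\xi}(N,X)\simeq\Ext^\bullet_{M_\xi}(N,X_h).$$
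\end{leme}

\begin{proof}
If $I$ is an injective $M_\xi$-module, then $\Ind_{M_\xi}^{Q_\xi^-}I=I\otimes\Bbbk[U_\xi^-]$ is injective. The augmentation ideal of $\Bbbk[U^-_\xi]$ has positive $\xi$-degrees. Hence $N$ has an injective resolution $J^\bullet$ over $Q_\xi^-$ with $\xi$-degrees at least $h$, such that $J^\bullet_h$ is an injective resolution over $M_\xi$. Since $U_\xi^-$ lowers degrees, $\Hom_{Q_\xi^-}(X,J^\bullet)=\Hom_{M_\xi}(X_h,J_h^\bullet)$. The second statement is dual.
\end{proof}

\section{Windows and geometric induction}

Choose a nonempty compact convex $W$-stable set $Y\subset\Lambda_{\mathbb R}$, for instance $Y=\{0\}$, and form the Minkowski sums
$$Z_0=\sum_{\{\beta,-\beta\}}\max(m_\beta,m_{-\beta})\,[-\beta/2,\beta/2],\qquad Z=Z_0+Y.$$
For a compact convex set $C$, let $C^\xi$ be the face on which $\langle\xi,\cdot\rangle$ is maximal. Let $\omega$ be a nonempty sum of weights $\beta$ of positive $\xi$-degree, each used at most $\max(m_\beta,m_{-\beta})$ times. By construction,
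\begin{equation}\label{inward}
Z^\xi-\omega\subset Z\setminus Z^\xi .
\end{equation}

Every point of $\Lambda_{\mathbb R}$ is uniquely of the form $\xi+z$ with $z\in Z^\xi$. Here $z$ is the nearest point of $Z$, and $|\xi|$ is the distance to $Z$. For $\chi\in\Lambda$ we define $\xi(\chi)$ by
$$\chi^++\rho_0\in\xi(\chi)+Z^{\xi(\chi)}.$$
For $G_0$-dominant $\xi$ we put
$$h_\xi=|\xi|^2+\max_{z\in Z}\langle\xi,z\rangle-\langle\xi,\rho_0\rangle,\qquad
\Omega_\xi=\{\chi\in\Lambda\mid \xi(\chi)=\xi,\ \chi\in W_\xi\chi^+\}.$$

\begin{leme}\label{convex}
Each $\xi(\chi)$ is $G_0$-dominant. For $G_0$-dominant $\xi$ and $M=M_\xi$ the following hold.

(a) If $|\xi(\chi)|\le|\xi|$, then $\langle\xi,\chi\rangle\le h_\xi$, with equality if and only if $\chi\in\Omega_\xi$.

(b) If $\chi'\le\chi$ are $G_0$-dominant, then $\xi(\chi')=\xi(\chi)$ or $|\xi(\chi')|<|\xi(\chi)|$.

(c) We have $\Omega_\xi+\rho_0\subset\xi+Z^\xi$. Conversely, an $M_0$-dominant weight $\chi$ with $\chi+\rho_0\in\xi+Z^\xi$ is $G_0$-dominant and lies in $\Omega_\xi$.

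(d) If $\chi+\rho_0\in\xi+Z^\xi$, then the cohomology groups of $R\Ind_{B_0^-\cap M_0}^{M_0}\chi$ and of $\Gamma(M_0/B_0\cap M_0,\chi)$ have weights in $\Omega_\xi$.
\end{leme}

\begin{proof}
For any $\eta$, any $z\in Z^\eta$ and any even root $\alpha$ we have $\langle\eta,z-s_\alpha z\rangle\ge0$, that is, $\langle\eta,\alpha\rangle\langle z,\alpha\rangle\ge0$. So $\langle\eta+z,\alpha\rangle$ has the sign of $\langle\eta,\alpha\rangle$ whenever the latter is nonzero. This proves the first assertion and the converse in (c).

Write $\chi^++\rho_0=\xi(\chi)+z$. Then (a) follows from the inequalities $\langle\xi,\chi\rangle\le\langle\xi,\chi^+\rangle$ and $\langle\xi,\xi(\chi)\rangle\le|\xi|^2$ and their cases of equality.

For (b), suppose that $\eta=\xi(\chi')$ has $|\eta|\ge|\xi(\chi)|$. By (a), $h_\eta=\langle\eta,\chi'\rangle\le\langle\eta,\chi\rangle\le h_\eta$, so $\xi(\chi)=\eta$.

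The set $\xi+Z^\xi$ is convex and $W_\xi$-stable. If $\chi\in W_\xi\chi^+$, then $\chi+\rho_0$ is in the convex hull of $W_\xi(\chi^++\rho_0)$, which completes (c). Finally (d) follows from (c) and from (F3) for $M_0$ and its dual, because $\rho_0$ differs from its analogue for $M_0$ by a $W_\xi$-invariant vector.
\end{proof}

Since $Z$ is compact, only finitely many $\chi$ have $|\xi(\chi)|$ below a given bound. List the distinct vectors $\xi(\chi)$ as $\xi_1,\xi_2,\dots$ with nondecreasing norms, and write $M_r$, $Q_r^\pm$ for the subgroups attached to $\xi_r$. Let $D_{\le r}\subset D(G)$ consist of the complexes such that every weight $\chi$ of their cohomology has $\xi(\chi)\in\{\xi_1,\dots,\xi_r\}$. The \emph{window} $\mathcal W_r\subset D(M_r)$ consists of the complexes whose cohomology has weights in $\Omega_{\xi_r}$. Both are full triangulated subcategories. The size of $\Omega_{\xi_r}$ is bounded independently of $r$.

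Let $\Theta_r$ be the exact functor taking the part of $\xi_r$-degree $h_{\xi_r}$. By Lemma \ref{convex}(a) it maps $D_{\le r}$ to $\mathcal W_r$, and its kernel on $D_{\le r}$ is $D_{\le r-1}$. For $N\in\mathcal W_r$ set
$$\Phi_rN=\Gamma(G/Q_r^+,N),\qquad \Psi_rN=R\Ind_{Q_r^-}^GN.$$
The duality $X\mapsto X^*$ replaces the data $(B_0,Z,\xi_r)$ by $(B_0^-,-Z,-\xi_r)$ and exchanges $\Phi_r$ with $\Psi_r$. So every statement about one of these functors implies a dual statement about the other.

\begin{prop}\label{rec}
Let $N\in\mathcal W_r$ and $X\in D_{\le r}$.

(a) $\Phi_rN$ and $\Psi_rN$ lie in $D_{\le r}$, and the natural maps $N\to\Theta_r\Phi_rN$ and $\Theta_r\Psi_rN\to N$ are isomorphisms.

(b) $\Hom(\Phi_rN,X)=\Hom(N,\Theta_rX)$ and $\Hom(X,\Psi_rN)=\Hom(\Theta_rX,N)$.

(c) $\Theta_r$ is a bijection from the simple modules in $D_{\le r}$ which are not in $D_{\le r-1}$ to the simple modules in $\mathcal W_r$.
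\end{prop}

\begin{proof}
In (a) and (b) it suffices to treat $\Psi_r$. The maps in question are compatible with triangles, so we may assume that $N$ and $X$ are shifts of modules. Then (b) is Frobenius reciprocity followed by Lemma \ref{weight}.

For (a), put $\xi=\xi_r$, $Q=Q_r^-$, $M=M_r$ and apply (F1). By (F2), a factor with $l>0$ can be computed by induction from $B_0^-$. It is therefore filtered by complexes $R\Ind_{B_0^-}^{G_0}(\chi-\omega)$, with $\chi\in\Omega_\xi$ and $\omega$ as in (\ref{inward}). By Lemma \ref{convex}(c),
$$\chi-\omega+\rho_0=\xi+z\quad\text{with}\quad z\in Z\setminus Z^\xi.$$
Thus $z$ is not the point of $Z$ nearest to $\xi+z$, and the distance from $\xi+z$ to $Z$ is less than $|\xi|$. The points at distance less than $|\xi|$ form a convex $W$-stable set. By (F3), all the weights $\chi'$ contributed by these factors satisfy $|\xi(\chi')|<|\xi|$.

It remains to prove (a) for the factor $R\Ind_{Q_0}^{G_0}N$, where $N$ is any $M_0$-module with weights in $\Omega_\xi$. The modules $H^0_{M_0}(\chi)$, for dominant $\chi\in\Omega_\xi$, have weights in $\Omega_\xi$ by Lemma \ref{convex}(d). By induction on the highest weight, the triangulated category they generate contains every such $N$. For $N=H^0_{M_0}(\chi)$ the factor is $H^0_{G_0}(\chi)$, and the claim follows from (F2) and Lemma \ref{convex}(b).

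For (c), note that $\Phi_rN$ lies in nonpositive cohomological degrees if $N$ is a module. So on modules $H^0\Phi_r$ is left adjoint to $\Theta_r$. If $L\in D_{\le r}$ is simple and $0\ne N\subset\Theta_rL$, then $H^0\Phi_rN\to L$ is onto, and (a) gives $N=\Theta_rL$. Hence $\Theta_rL$ is simple or zero. Conversely, if $N$ is simple, then $H^0\Phi_rN$ has exactly one composition factor not killed by $\Theta_r$. Every simple $L$ with $\Theta_rL\simeq N$ is a quotient of $H^0\Phi_rN$, so it is this factor.
\end{proof}

\section{BGG reciprocity in the derived category}

For a simple module $L_\mu$, let $r=r(\mu)$ be minimal with $L_\mu\in D_{\le r}$, and put
$$S_\mu=\Theta_rL_\mu,\qquad \bD_\mu=\Gamma(G/Q_r^+,S_\mu),\qquad \bN_\mu=R\Ind_{Q_r^-}^GS_\mu .$$
Thus $H^i(\bN_\mu)$ is the $i$-th cohomology group of an irreducible homogeneous bundle on $G/Q^-_r$.

Call $J'\to J$ an \emph{$r$-approximation} if $J'\in D_{\le r}$ and $\Hom(X,J')\to\Hom(X,J)$ is bijective for all $X\in D_{\le r}$. It is unique when it exists.

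\begin{leme}\label{approx}
Every $I_\lambda$ has an $r$-approximation $I^r_\lambda$, and there are triangles
$$I_\lambda^{r-1}\to I_\lambda^r\to\Psi_r\Theta_rI_\lambda^r .$$
The direct limit of $H^i(I^r_\lambda)$ is $I_\lambda$ for $i=0$ and zero otherwise.
\end{leme}

\begin{proof}
If $J\in D_{\le s}$, the fibre of $J\to\Psi_s\Theta_sJ$ is an $(s-1)$-approximation of $J$ by Proposition \ref{rec}. Iterating, every object of $D(G)$ has an $r$-approximation.

Let $\pi$ be the set of $G_0$-dominant $\chi$ with $\xi(\chi)\in\{\xi_1,\dots,\xi_r\}$. It satisfies the hypothesis of (F4) by Lemma \ref{convex}(b). By Frobenius reciprocity, an $r$-approximation of the finite-dimensional module $\Ind_{G_0}^G\Bbbk[G_0]_\pi$ is also one of $\Ind_{G_0}^G\Bbbk[G_0]=\Bbbk[G]$. Up to parity, $I_\lambda$ is a summand of $\Bbbk[G]$. The corresponding idempotent lifts uniquely to the approximation, and its image is $I_\lambda^r$. The triangles come from the first sentence of the proof.

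Since $I_\lambda$ is injective, $I^r_\lambda\to I_\lambda$ is represented by a map of complexes, so it factors through a finite-dimensional submodule. The inclusion of any such submodule factors through some $I^s_\lambda$. The two direct systems are therefore interleaved, which gives the last assertion.
\end{proof}

Set $\nabla_\mu=I_\mu^{r}$ with $r=r(\mu)$. Since $I_\mu^{r-1}=0$, we have $\nabla_\mu=\Psi_r\Theta_r\nabla_\mu$. Moreover
\begin{equation}\label{orth}
\dim\Hom(\bD_\nu,\nabla_\mu[i])=\delta_{\mu\nu}\delta_{i0}.
\end{equation}
Indeed, for $r(\nu)>r$ this space vanishes by Proposition \ref{rec}(b). For $r(\nu)\le r$ its dimension is $[H_i(\bD_\nu):L_\mu]$, which is read off by applying $\Theta_r$.

\begin{prop}\label{filt}
An object $X\in D(G)$ is filtered by shifts of the $\nabla_\mu$ if and only if $n(X)=\sum_\mu\dim\Hom^\bullet(\bD_\mu,X)$ is finite. Every such filtration contains $\nabla_\mu[-i]$ at least $\dim\Hom(\bD_\mu,X[i])$ times, and there is one for which equality holds for all $\mu$ and $i$.
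\end{prop}

\begin{proof}
Necessity and the inequality follow from (\ref{orth}).

Let $X\ne0$, and let $r$ be minimal with $X\in D_{\le r}$. Let $i$ be the lowest cohomological degree of $\Theta_rX$, and choose a simple submodule $S_\mu\subset H^i(\Theta_rX)$. The resulting map $S_\mu[-i]\to\Theta_rX$ is adjoint to a nonzero map $u:\bD_\mu[-i]\to X$. In particular $n(X)>0$.

Applying $\Theta_r$, we see that the image of $H^i(u)$ has $L_\mu$ as a composition factor. So some homomorphism $H^i(X)\to I_\mu$ is nonzero on this image. It defines a map $X\to I_\mu[-i]$, which lifts to $v:X\to\nabla_\mu[-i]$ with $vu\neq0$. By (\ref{orth}), $v$ induces a surjection on $\Hom^\bullet(\bD_\nu,-)$ for every $\nu$. Replacing $X$ by the fibre of $v$ therefore lowers $\dim\Hom(\bD_\mu,X[i])$ by one and leaves the other dimensions unchanged. We conclude by induction on $n(X)$.
\end{proof}

\begin{theo}\label{main}
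Let $G$ be any quasireductive supergroup over $\Bbbk$.

(a) For every $\mu$ there are $\Delta_\mu,\nabla_\mu\in D(G)$, unique up to isomorphism, such that for all $\nu$ and $i$
$$\dim\Hom(\Delta_\mu,\bN_\nu[i])=\dim\Hom(\bD_\nu,\nabla_\mu[i])=\delta_{\mu\nu}\delta_{i0}.$$
They lie in $\Phi_r(\mathcal W_r)$ and $\Psi_r(\mathcal W_r)$ respectively, where $r=r(\mu)$.

(b) In characteristic zero, $P_\lambda$ has a finite filtration by shifts of the $\Delta_\mu$, with multiplicities
$$(P_\lambda:\Delta_\mu[i])=[H^i(\bN_\mu):L_\lambda].$$
Every filtration of $P_\lambda$ by shifts of the $\Delta_\mu$ has at least these multiplicities.

(c) In any characteristic, $I_\lambda$ is exhausted by $0=I^0_\lambda\to I^1_\lambda\to\cdots$ in the sense of Lemma \ref{approx}. The cone of $I_\lambda^{r-1}\to I_\lambda^r$ has a finite filtration by shifts of the $\nabla_\mu$ with $r(\mu)=r$, with multiplicities
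$$(I_\lambda:\nabla_\mu[-i])=[H_i(\bD_\mu):L_\lambda].$$
\end{theo}

\begin{proof}
We have constructed $\nabla_\mu$, and it is unique by Proposition \ref{filt}. Duality gives $\Delta_\mu$.

Let $C$ be the cone in (c). By Proposition \ref{rec}, $\Hom^\bullet(\bD_\mu,C)=0$ unless $r(\mu)=r$, and in that case
$$\Hom(\bD_\mu,C[i])=\Hom(\bD_\mu,I^r_\lambda[i])=\Hom(H_i(\bD_\mu),I_\lambda).$$
Only finitely many $\mu$ have $r(\mu)=r$, since up to parity each such $L_\mu$ embeds in the module $\Ind_{G_0}^G\Bbbk[G_0]_\pi$ used in Lemma \ref{approx}. So Proposition \ref{filt} gives (c).

In characteristic zero, $I_\lambda^r=I_\lambda$ for large $r$. Then (b) is the dual of (c) and of the inequality in Proposition \ref{filt}.
\end{proof}

By uniqueness and Proposition \ref{rec}, we can recognize $\Delta_\mu$ inside its window. Namely, if $N\in\mathcal W_r$ and $r=r(\mu)$, then
\begin{equation}\label{recog}
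\dim\Hom(N,S_\nu[i])=\delta_{\mu\nu}\delta_{i0}\ \text{ whenever } r(\nu)=r
\quad\Longrightarrow\quad \Phi_rN\simeq\Delta_\mu .
\end{equation}

We now compare Theorem \ref{main} with (\ref{GS}). Let $H$ be the centralizer of $H_0$. For a Borel subgroup $B'$ with even part $B_0$, let $\rho'_1$ be the half sum of its odd roots, counted with multiplicity, and put $\rho'=\rho_0-\rho'_1$.

\begin{leme}\label{borel}
Assume $m_\beta=m_{-\beta}$ for all $\beta$. Let $B'\subset Q_\xi^+$ and let $C$ be an $H$-module with a single weight $\chi$, where $\chi+\rho'\in\xi+Y^\xi$. Then the homology of $\Gamma(M_\xi/B'\cap M_\xi,C)$ has weights in $\Omega_\xi$.
\end{leme}

\begin{proof}
By (F1), this complex is filtered over $(M_\xi)_0$ by the complexes induced from weights $\chi-\omega$. Here $\omega$ is a sum of positive odd roots $\beta$ of $M_\xi$, each used at most $m_\beta$ times. We have $\rho_1'-\omega\in Z_0^\xi$, so
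$$\chi-\omega+\rho_0=(\chi+\rho')+(\rho'_1-\omega)\in\xi+Z^\xi.$$
Apply Lemma \ref{convex}(d).
\end{proof}

\begin{coro}\label{shadow}
Let $G$ satisfy the assumptions of \cite{GS2}, and take $Y=\{0\}$. The factors $\Delta_\nu[i]$ of $P_\lambda$ with $r(\nu)=r$ have total character $b(\mu,\lambda)\Ch\mathcal E(\mu)$ if $\xi_r=\mu+\rho\in\Lambda^+$ for some $\mu\in\Lambda$, and total character zero otherwise.
\end{coro}

\begin{proof}
Let $\mathcal R_r$ be the group of characters of the complexes in $\Phi_r(\mathcal W_r)$. The sum of the $\mathcal R_r$ is direct. Indeed, in a relation $\sum_{s\le r}\Ch\Phi_sN_s=0$ the terms of $\xi_r$-degree $h_{\xi_r}$ give $\Ch N_r=0$, and then $\Ch\Phi_rN_r=0$ by (F1).

Let $\xi=\mu+\rho\in\Lambda^+$ and choose $B'\subset Q_\xi^+$. By \cite[(1)]{GS2}, $\Ch\mathcal E(\mu)$ is nonzero and equals the character of $\Gamma(G/B',\xi-\rho')$. By Lemma \ref{borel}, $\xi=\xi_r$ for some $r$ and $\Ch\mathcal E(\mu)\in\mathcal R_r$. Now compare the components of (\ref{GS}) with those of Theorem \ref{main}(b).
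\end{proof}

\begin{exs}
1. If $M_{r(\mu)}=H_0$, then $\Delta_\mu=\bD_\mu$ by (\ref{recog}). This complex comes from a line bundle on a full flag supervariety.

2. Let $G=Q(n)$, in any characteristic other than $2$, and let $Y=\{0\}$. Then $\rho=0$, and $\rho_0\in Z^\chi$ for all $G_0$-dominant $\chi$. So $\xi(\chi)=\chi$, $\Omega_\chi=\{\chi\}$, and $S_\mu$ is the highest weight space of $L_\mu$. Let $\widehat S_\mu$ be its projective cover over $H$. Lemmas \ref{borel} and \ref{weight} show that $\Gamma(M_\chi/B\cap M_\chi,\widehat S_\mu)$ satisfies (\ref{recog}). Hence $\Delta_\mu=\Gamma(G/B,\widehat S_\mu)$.
\end{exs}

\section{Standard objects for orthosymplectic supergroups}

From now on $\Bbbk=\C$ and $G=SOSP(2m+e,2n)$, with $e\in\{0,1\}$ and $m\ge1$. We use the Borel subgroup $B$ of \cite[Section 3]{GS2}. As in \cite{GS2}, the parity of a weight space is fixed by its weight, and simple modules are labelled by their highest weights, which are called dominant. The standard module of any orthosymplectic supergroup is denoted by $E$. Put $\tau=e/2$ and $p=\tau+1$.

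We recall the weight diagrams of \cite[Section 4]{GS2}. Let $\mu$ be dominant, with $\mu+\rho=\sum a_i\varepsilon_i+\sum b_i\delta_i$. The diagram $f_\mu$ has a symbol $>$ at each $|a_i|$ and a symbol $<$ at each $b_i$. A pair of opposite symbols at one position is written $\x$, an empty position is written $\oo$, and the unpaired symbols are the \emph{core symbols}. Each of the positions $p,p+1,\dots$ carries one of $\oo,>,<,\x$. The position $\tau$ is the \emph{tail}. It carries $j\ge0$ crosses and at most one core symbol, which must be $>$ if $e=0$. We separate the tail from the rest of a diagram by a vertical bar.

There are two kinds of signs. If $e=1$, a tail $\x^j$ with $j>0$ and no core symbol has the sign $(-)$ if all its $a_i$ equal $-\frac12$, and the sign $(+)$ if one of them equals $\frac12$. If $e=0$, an empty tail has the sign $[\pm]$ of $a_m$. The latter sign is changed by the outer automorphism $\sigma$.

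According as the tail has no core symbol, the symbol $>$ or the symbol $<$, the \emph{tail group} of $\mu$ is
\begin{gather*}
G(j)=SOSP(2j+e,2j),\qquad G^>(j)=SOSP(2j+2+e,2j),\\ G^<(j)=SOSP(2j+1,2j+2).
\end{gather*}
We denote their trivial modules by $\C_j,\C_j^>,\C_j^<$ and, for $e=1$, the standard module of $G(j)$ by $E_j$. These are the \emph{tail modules}. Put $N_\mu=E_j$ if $f_\mu$ has the sign $(+)$, and let $N_\mu$ be the trivial module of the tail group otherwise.

We apply Section 2 with $\varepsilon_i,\delta_i$ orthogonal, $|\varepsilon_i|^2=1$, $|\delta_i|^2=\sqrt2$, and with $Y$ the cube $[-\tau,\tau]^{m+n}$ in this basis.

\begin{theo}\label{ospstand}
For every dominant $\mu$, the group $M_{r(\mu)}$ is the product of a torus and the tail group, $S_\mu$ is $N_\mu$ twisted by a character of the torus, and
$$\Delta_\mu\simeq\Gamma(G/B,\C_\mu),$$
where $\C_\mu$ is the one-dimensional $B$-module of weight $\mu$.
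\end{theo}

\begin{proof}
Using $\sigma$, we may assume that $f_\mu$ does not have the sign $[-]$. Define $\xi$ by replacing the tail coordinates of $\mu+\rho$ by $0$ and subtracting $\tau$ from the others. Then $\mu+\rho\in\xi+Y^\xi$. As $\sqrt2$ is irrational, $M=M_\xi$ is the product of a torus and the tail group.

The Borel subgroup $B'=(B\cap M)U_\xi^+$ is obtained from $B$ by odd reflections in roots $\pm(\varepsilon_i-\delta_l)$ with at least one index outside the tail. For these roots $a_i+b_l\ne0$. So at each reflection the two characters induce the same typical two-dimensional module of the common minimal parabolic subgroup. Hence $L_\mu$ has $B'$-highest weight $\mu'=\mu+\rho-\rho'$, and
$$\Gamma(G/B,\C_\mu)\simeq\Gamma(G/Q_\xi^+,N),\qquad N=\Gamma(M/B\cap M,\C_{\mu'}).$$

Since $\rho'$ restricts to the $\rho$ of the tail group, $\mu'$ restricts to the highest weight of $N_\mu$. By Lemma \ref{borel}, $N$ lies in the window of $\xi$, and so does the simple quotient of $H_0(N)$, which has highest weight $\mu'$. Under Proposition \ref{rec}(c) this quotient corresponds to $L_\mu$. This proves the first two assertions. It also shows that the window contains one simple module, or two whose diagrams differ by the sign $(\pm)$.

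It remains to check (\ref{recog}). We have $\Hom^\bullet(N,S_\nu)=\Ext^\bullet_{B\cap M}(\C_{\mu'},S_\nu)$. Lemma \ref{weight} gives the required answer unless $N_\mu=\C_j$ and $N_\nu=E_j$ with $j>0$. In that case we must show that $H^\bullet(\mathfrak n,E_j)$ has no weight zero, where $\mathfrak n$ is the nilradical of the Borel subalgebra of $\mathfrak{osp}(2j+1,2j)$.

Let $\theta_1>\dots>\theta_{2j+1}=0$ be the nonnegative weights of $E_j$, so that the $\theta_i-\theta_{i+1}$ are the simple roots. The cochains of weight zero have a basis indexed by the subsets $\{i_1<\dots<i_l\}$ of $\{1,\dots,2j\}$. The basis cochain sends the root vectors for $\theta_{i_1}-\theta_{i_2},\dots,\theta_{i_l}-\theta_{2j+1}$ to the vector of weight $\theta_{i_1}$; the empty set gives the vector of weight zero. The differential adds one element to a subset in all possible ways, with nonzero coefficients. So the subsets containing $2j$ span a subcomplex, and the component of the differential from the other subsets to these is bijective. The complex is therefore acyclic.
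\end{proof}

For $X\in D(G)$ put $[X:\lambda]=\sum_i[H_i(X):L_\lambda]\,t^i$, and define
$$d_{\lambda\mu}=[\bD_\mu:\lambda],\qquad c_{\lambda\mu}=[\Delta_\mu:\lambda]=\sum_i[\Gamma_i(G/B,\C_\mu):L_\lambda]\,t^i.$$
Duality followed by an automorphism inverting $H_0$ fixes the simple modules and exchanges $\bD_\mu$ with $\bN_\mu$. So the coefficient of $t^i$ in $d_{\lambda\mu}$ is the multiplicity of $\Gamma(G/B,\C_\mu)[i]$ in $P_\lambda$. Note also that $c_{\lambda\mu}(-1)=b(\mu,\lambda)$.

\section{Translation functors and induced complexes}

\subsection{Translation functors}
Let $\gamma_a$, $a>0$, be independent symbols, and put $\gamma_0=0$. Central characters split the category of modules according to $\gamma=\sum\gamma_{|b_i|}-\sum\gamma_{|a_i|}$. For adjacent positions $a,b$, let $T_{a,b}$ be the summand of $E\otimes-$ which adds $\gamma_a-\gamma_b$ to $\gamma$. It is biadjoint to $T_{b,a}$. We abbreviate $A=T_{\tau,p}$ and $A^*=T_{p,\tau}$.

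For $e=1$, the self-adjoint \emph{switch functor} $sw$ is the summand preserving $\gamma$. On a simple module whose diagram has a sign $(\pm)$, it changes that sign \cite[Section 6.2]{GS2}.

The action of translation functors on projective modules is given in \cite[Sections 6.3, 7.2]{GS2}. By adjunction, it yields $[X:\lambda]=[TX:\nu]$ for the following changes $f_\lambda\to f_\nu$.

\begin{itemize}
\item[(E1)] ${>}\oo\to\oo{>}$ with $T=T_{a,a+1}$, and ${<}\oo\to\oo{<}$ with $T=T_{a+1,a}$.
\item[(E2)] $\x\oo\to{>}{<}$ with $T=T_{a+1,a}$.
\item[(E3)] $\x^k|\oo\to{>}\x^{k-1}|{<}$ with $T=A^*$, where $f_\lambda$ has the sign $(+)$ if $e=1$.
\item[(E4)] For $e=1$: ${>}\x^k|\oo\to(-)\x^k|{>}$ with $T=A$, and ${<}\x^k|\oo\to(-)\x^k|{<}$ with $T=A^*$.
\end{itemize}

In (E1) and (E2) the positions are $a,a+1$ with $a>\tau$, and signs are unchanged. For $e=0$ and $k>0$, (E4) is replaced by
\begin{equation}\label{even}
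[AX:\x^k|{>}\cdots]=[X:{>}\x^k|\oo\cdots]+[X:{>}\x^{k-1}|\x\cdots].
\end{equation}

\subsection{Adding a symbol}
The group $G'=SOSP(u,2v)$, with $u\equiv e \bmod 2$, is a factor of the Levi subgroup of the stabilizer $Q$ of an isotropic line $C$ in a larger group $G''$. Here $G''=SOSP(u+2,2v)$ if $C$ is even, and $G''=SOSP(u,2v+2)$ if $C$ is odd. Let $s$ be the superdimension of the standard module of $G''$. For $a\in\tau+\mathbb Z$ and $N\in D(G')$ we set, in the two cases respectively,
$$\U_aN=\Gamma(G''/Q,C^{\otimes(a+1-s/2)}\otimes N),\qquad \V_aN=\Gamma(G''/Q,C^{\otimes(a+s/2)}\otimes N).$$
The exponents are chosen so that the new coordinate of the $\rho$-shifted highest weight is $a$. If $u=0$ there are two even isotropic lines, and we define $\U_a$ as the direct sum over both.

\begin{leme}\label{rel}
(a) $\U_a\U_a=\V_a\V_a=0$, and $\U_a\V_b\simeq\V_b\U_a$ if $a+b\ne0$.

(b) Let $c>\tau$. Then $sw$ commutes with $\U_c$ and $\V_c$. The functor $T_{a,b}$ commutes with $\U_c$ if $c\ne a$, and with $\V_c$ if $c\ne b$.

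(c) If $a>\tau$, then $T_{a,b}\U_aN$ is filtered by $\U_bN$ and $\U_aT_{a,b}N$. If $b>\tau$, then $T_{a,b}\V_bN$ is filtered by $\V_aN$ and $\V_bT_{a,b}N$.
\end{leme}

\begin{proof}
For (a), induce in stages through the stabilizer of an isotropic plane. For the Levi factor $GL(2)$ we meet $\mathcal O(-1)$ on $\mathbb P^1$, which has no cohomology. For $GL(1,1)$ we meet the same typical module, induced from either Borel subgroup.

By the tensor identity, $E\otimes\U_cN$ is filtered by $\U_{c+1}N$, $\U_c(E\otimes N)$, $\U_{c-1}N$, in this order, and likewise for $\V_c$. Geometric induction respects central characters \cite[Lemma 4]{GS1}, so $\U_c$ subtracts $\gamma_{|c|}$ from $\gamma$ and $\V_c$ adds it. Projecting to blocks gives (b) and (c).
\end{proof}

For a diagram $f$ on the positions $p,p+1,\dots$, let $F_f$ be the composite of $\U_a$, $\V_a$ or $\U_a\V_a$ over the positions $a$ carrying $>$, $<$ or $\x$ respectively, the smaller positions being applied first. Write $F_\mu$ for the functor given by $f_\mu$ without its tail. By the proof of Theorem \ref{ospstand} and Lemma \ref{rel}(a),
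\begin{equation}\label{word}
\bD_\mu\simeq F_\mu N_\mu .
\end{equation}
The one exception is a diagram with a sign $[\pm]$. Then $F_\mu N_\mu$ is the sum of the two complexes $\bD_\mu$ with opposite signs.

\subsection{Tail complexes}
A \emph{tail complex} is a complex over a tail group whose homology has only tail modules as composition factors. For a tail complex $N$ over $G^>(j)$ we put $\phi(N)=\sum_i\dim H_i(N)\,t^i$.

We have $H^\bullet(G,\C)=S^\bullet(\g_1^*)^{G_0}$, naturally in $G$ \cite[Section 2.5]{BKN}. For $x\in\g_1$, let $y_i(x)$ be the $2i$-th elementary symmetric function of the eigenvalues of $x^2$ on the odd part of $E$. This defines a class $y_i$ of degree $4i$ for every orthosymplectic supergroup, compatibly with restriction. By the fundamental theorems of invariant theory, the invariants of the orthogonal factor for $G^>(j)$ are the functions on $\mathfrak{sp}(2j)$, and those of the symplectic factor for $G^<(j)$ are the functions on $\mathfrak{so}(2j+1)$. Hence
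\begin{equation}\label{coh}
H^\bullet(G^>(j),\C)=H^\bullet(G^<(j),\C)=\C[y_1,\dots,y_j].
\end{equation}
Put $\kappa_j=\prod_{i=1}^j(1+t^{4i-1})$ and, for $j\geq 1$, $\Sigma_j=\V_\tau\C^>_{j-1}$.

\begin{leme}\label{tail}
(a) If $a,b>\tau$, then $T_{a,b}$ kills all tail complexes.

(b) $A\C_j^>=\U_p\C_j$, $A^*\C_j^<=\V_p\C_j$ and $A^*\C_0=0$. Let $j\ge1$. If $e=0$, then $A^*\C_j=\V_p\C^>_{j-1}$. If $e=1$, then $A^*\C_j=0$ and $A^*E_j=\V_p\C^>_{j-1}$.

(c) $\Sigma_j$ has two nonzero homology groups. In degree $0$ it has $\C_j$ if $e=0$ and $E_j$ if $e=1$, and in degree $2j-1$ it has $\C_j$. For $e=1$, $\U_\tau\C^<_{j-1}$ has the same homology.

(d) If $e=1$, then $\U_\tau\C_j=\C^>_j$, $\U_\tau E_j=\C_j^>[2j]$ and $\U_\tau\Sigma_j=0$.

(e) If $e=0$, then $\U_0\C_j$ and $\U_0\Sigma_j$ are tail complexes, with $\phi(\U_0\C_j)=1+t^{2j}$ and $\phi(\U_0\Sigma_j)=1+t^{4j-1}$.
\end{leme}

\begin{proof}
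Let $V$ have dimension $u|v$ with $u\ge2$. The usual \v Cech computation on the projective superspace $\mathbb P(V)$ gives, up to parity and a Berezinian twist,
$$H^0(\mathcal O(l))=S^l(V^*),\qquad H^{u-1}(\mathcal O(l))=S^{v-u-l}(V),$$
and no other cohomology. For $\V_a$, the variety $G''/Q$ is $\mathbb P(\Pi E)$. For $\U_a$ it is the quadric in $\mathbb P(E)$, whose line bundles have the resolutions $\mathcal O(l-2)\to\mathcal O(l)$. Substituting the exponents gives (c) and the stated values of $\U_\tau\C_j$. It also gives
$$\U_p\C_j=E,\qquad \V_p\C^>_{j-1}=\textstyle\bigwedge^{1+e}E,$$
and, for $e=1$,
$$\V_p\C_j=E,\qquad \U_p\C^<_{j-1}=S^2_0E,\qquad\U_{-1/2}\C_j=\C_j^>[2j+1].$$
Here $S^2_0E$ is the traceless part of $S^2E$, and $E_j\otimes E_j=\C\oplus\bigwedge^2E_j\oplus S^2_0E_j$. These formulae determine the block decomposition of $E\otimes N$ for every tail module $N$, which proves (a) and (b).

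Let $e=1$. The module $E\otimes\U_{1/2}\C_j=E$ has no component in the block of $\C_j^>$. So the filtration in the proof of Lemma \ref{rel} gives a triangle $\U_{1/2}E_j\to0\to\U_{-1/2}\C_j$, whence $\U_{1/2}E_j=\C^>_j[2j]$. Also $\U_\tau\Sigma_j=\U_\tau\V_\tau\U_\tau\C_{j-1}=0$ by Lemma \ref{rel}(a).

Let $e=0$ and $N=\U_0\Sigma_j$. By what precedes, $N$ is a tail complex, and $\phi(N)$ is coefficientwise at most $(1+t^{2j-1})(1+t^{2j})$. Since $N$ is induced from a trivial module, Lemma \ref{weight} gives $\Hom^\bullet(N,\C)=H^\bullet(G^>(j-1),\C)$, and the counit $N\to\C$ induces the restriction map on cohomology. By (\ref{coh}), this map is onto and its kernel starts in degree $4j$. So the homology of the fibre of $N\to\C$ starts in degree $4j-1$. This proves (e).
\end{proof}

The next lemma is what rules out further cancellations in our long exact sequences.

\begin{leme}\label{factor}
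(a) Let $N$ be a tail complex over $G^>(j)$ whose total homology has dimension at most $2$. Then $[F_fN:\lambda]=\phi(N)\,[F_f\C^>_j:\lambda]$.

(b) Let $f_\mu$ have $j$ crosses at the tail. If $j=0$ or the tail has a core symbol, then $c_{\lambda\mu}=\kappa_jd_{\lambda\mu}$. Otherwise, if $f_\mu$ does not have the sign $(-)$, then $c_{\lambda\mu}=\kappa_{j-1}[F_\mu\Sigma_j:\lambda]$.

(c) The functor $sw$ changes the sign $(\pm)$ of $\bD_\mu$ and of $\Delta_\mu$.
\end{leme}

\begin{proof}
Let $y$ be a homogeneous polynomial in the $y_i$, and let $K(y)$ be the fibre of $y:\C\to\C[\deg y]$. We allow $y=0$ in any degree. This complex is defined over all orthosymplectic supergroups. In the setting of Section 5.2, restriction $H^\bullet(Q,\C)\to H^\bullet(G',\C)$ is bijective by Lemma \ref{weight}. So the restriction of $K(y)$ from $G''$ to $Q$ is isomorphic to its inflation from $G'$. By the tensor identity, $K(y)\otimes-$ commutes with all $\U_a$ and $\V_a$. By the K\"unneth formula, it multiplies $[X:\lambda]$ by the Poincar\'e polynomial of $K(y)$.

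By (\ref{coh}), a nonzero $N$ as in (a) is a shift of $\C$ or of some $K(y)$. This proves (a).

If $j=0$, the modules over the tail group are semisimple and $\Delta_\mu=\bD_\mu$. In general let $K_j=K(y_1)\otimes\dots\otimes K(y_j)$, which has Poincar\'e polynomial $\kappa_j$. Over $G^>(j)$ and $G^<(j)$ the $y_i$ form a regular sequence, so $\Hom^\bullet(K_j,\C)=\C$. If the tail has a core symbol, (\ref{recog}) therefore gives $\Delta_\mu=F_\mu K_j=K_j\otimes\bD_\mu$.

Otherwise consider the tail complex $N=\V_\tau K_{j-1}=K_{j-1}\otimes\Sigma_j$. By Lemma \ref{weight}, $\Hom^\bullet(N,\C_j)=\C$ if $e=0$, while $\Hom^\bullet(N,E_j)=\C$ and $\Hom^\bullet(N,\C_j)=0$ if $e=1$. By (\ref{recog}), $\Delta_\mu=F_\mu N$ unless the sign is $(-)$, in which case $\Delta_\mu=F_\mu(sw\,N)$. This proves (b), and (c) follows because $sw$ commutes with $F_\mu$.
\end{proof}

\section{Multiplicities in each cohomological degree}

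Let $w$ be an infinite word in $\oo$ and $\x$ with finitely many crosses. Define polynomials $g_j(w)$ by $g_{-1}=0$, $g_0(\oo\oo\oo\cdots)=1$ and, in all other cases,
\begin{equation}\label{g}
\begin{aligned}
g_j(\oo\oo w)&=g_{j-1}(w), &\qquad g_j(\oo\x w)&=t^{2j}g_j(w),\\
g_j(\x\oo w)&=t^{2j+1}g_j(w), & g_j(\x\x w)&=(1+t^{4j+3})\,g_{j+1}(w).
\end{aligned}
\end{equation}
Each step lowers by one the sum of the index and the number of crosses. So $g_j(w)$ is zero or a finite product.

Draw the \emph{caps} of $f_\lambda$ as in \cite{GS2}, ignoring the tail: going from right to left, join each cross to the nearest unused empty position on its right. The empty positions outside the tail which are not ends of caps are \emph{free}. We call $(\lambda,\mu)$ \emph{compatible} if the following hold:
\begin{itemize}
\item $f_\lambda$ and $f_\mu$ have the same core symbols in the same positions;
\item for each cap of $f_\lambda$, exactly one of its two ends carries a cross in $f_\mu$;
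\item if $f_\lambda$ has a sign $[\pm]$, then $f_\mu$ has the same sign.
\end{itemize}

\begin{theo}\label{mult}
Let $\lambda,\mu$ be dominant weights of $SOSP(2m+e,2n)$. If $(\lambda,\mu)$ is not compatible, then $c_{\lambda\mu}=d_{\lambda\mu}=0$. Otherwise let $k$ and $j$ be the numbers of crosses at the tails of $f_\lambda$ and $f_\mu$. Let $w$ be the word read in $f_\mu$ at the free positions of $f_\lambda$, and write $w=xw'$ with $x\in\{\oo,\x\}$.

(a) If $k=0$, then $c_{\lambda\mu}=d_{\lambda\mu}=1$.

(b) If the tail has a core symbol, then $d_{\lambda\mu}=g_j(w)$ and $c_{\lambda\mu}=\kappa_jg_j(w)$.

(c) Suppose that $k>0$ and the tail has no core symbol. If $j=0$, then $c_{\lambda\mu}=d_{\lambda\mu}$ equals $g_0(w')$ for $x=\x$ and $0$ for $x=\oo$. If $j>0$ and $e=1$, the values depend on the signs of $f_\lambda$ and $f_\mu$ as follows:
$$\begin{array}{ll|cc}
&& x=\oo & x=\x\\ \hline
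d_{\lambda\mu}&\text{equal signs} & g_{j-1}(w') & t^{2j}g_j(w')\\
&\text{opposite signs} & 0 & g_j(w')\\ \hline
c_{\lambda\mu}&\text{equal signs} & \kappa_{j-1}g_{j-1}(w') & 0\\
&\text{opposite signs} & t^{2j-1}\kappa_{j-1}g_{j-1}(w') & \kappa_jg_j(w')
\end{array}$$
If $j>0$ and $e=0$, each polynomial is the sum of its two rows.
\end{theo}

\begin{proof}
By (\ref{word}) and Lemma \ref{factor}, we have to compute $[F_fN:\lambda]$ for a few tail complexes $N$. It vanishes unless the core symbols agree, so we assume that they do.

\emph{Step 1: outside the tail.} Let $N$ be any tail complex, and let $T$ be a functor from (E1) or (E2). By Lemmas \ref{rel}(b) and \ref{tail}(a), $T$ commutes with the factors of $F_f$ at positions other than $a,a+1$, and it kills $N$. Apply Lemma \ref{rel}(c) at these two positions. By Lemma \ref{rel}(a), every term containing the same functor twice vanishes.

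For example, $T_{a,a+1}$ turns $\U_{a+1}\V_{a+1}\U_a$ into the two terms $\U_{a+1}\V_a\U_a$ and $\U_{a+1}\V_{a+1}\U_{a+1}=0$. In the same way we obtain the following rules. In case (E1), $T$ exchanges the symbols of $f$ at $a$ and $a+1$. In case (E2), $T$ replaces $\x\oo$ and $\oo\x$ by ${>}{<}$, and it gives zero on $\oo\oo$ and $\x\x$. In the presence of a sign $[\pm]$, the computation applies to each of the two summands separately.

Take the rightmost cross of $f_\lambda$ outside the tail. Use (E1) to move away the core symbols on its right, apply (E2), and repeat. We find that $[F_fN:\lambda]=0$ unless each cap carries exactly one cross of $f$. If each cap does, we are reduced to the case where all crosses of $f_\lambda$ are at the tail, with the same $N$, $k$ and $w$. By (E1) we may also move the core symbols outside the tail as far to the right as we wish, and we omit them from the notation.

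If $k=0$, both weights are now typical. Their blocks are semisimple with one simple module, so $\Delta_\mu=\bD_\mu=L_\mu$. This proves (a) and the vanishing statement. We prove (b) and (c) by induction on $k$. So let $k>0$, and assume (b) for $k-1$.

\emph{Step 2: no core symbol at the tail.} If $e=1$, assume first that $f_\lambda$ has the sign $(+)$. Let $N$ be a tail complex over $G(j)$.

For $j\ge1$, the functor $\V_p$ on tail complexes over $G^>(j-1)$ is one of the functors $\Phi_r$, so it is fully faithful by Proposition \ref{rec}. It sends the trivial module to a nonzero module. By Lemma \ref{tail}(b), $A^*N=\V_pN^\oo$ for a tail complex $N^\oo$. The polynomial $\phi(N^\oo)$ counts the factors $\C_j$ if $e=0$, or $E_j$ if $e=1$, in the homology of $N$. For $j=0$ we put $N^\oo=0$.

Put $N^\x=\U_\tau N$. The complex $A^*\V_p\U_pN$ is filtered by $\V_pN^\x$ and $\V_p\U_p\V_pN^\oo=0$. So for both values of $x$ we have $A^*F_{xw'}N=F_{<w'}N^x$. By (E3), Lemma \ref{factor}(a) and the induction hypothesis,
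\begin{equation}\label{step}
[F_{\oo w'}N:\lambda]=\phi(N^\oo)\,g_{j-1}(w'),\qquad [F_{\x w'}N:\lambda]=\phi(N^\x)\,g_j(w'),
\end{equation}
provided the total homology of $N^x$ has dimension at most $2$. Lemma \ref{tail} gives the following values; for $j=0$ the column $\phi(N^\oo)$ is irrelevant, as $g_{-1}=0$.
$$\begin{array}{cc|cc}
& N & \phi(N^\oo) & \phi(N^\x)\\ \hline
e=1 & E_j & 1 & t^{2j}\\
& \C_j & 0 & 1\\
& \Sigma_j & 1 & 0\\
& sw\,\Sigma_j & t^{2j-1} & 1+t^{4j-1}\\ \hline
e=0 & \C_j & 1 & 1+t^{2j}\\
& \Sigma_j & 1+t^{2j-1} & 1+t^{4j-1}
\end{array}$$
The row $sw\,\Sigma_j$ uses only the homology of this complex, which is $\C_j$ in degree $0$ and $E_j$ in degree $2j-1$. Their images under $\U_\tau$ lie in degrees $0$ and $4j-1$, so they cannot cancel.

If $f_\lambda$ has the sign $(-)$, we apply $sw$, which changes this sign and replaces $N$ by $sw\,N$. If $e=0$ and $j=0$, the factor $1+t^0=2$ is shared equally by the two signs $[\pm]$ of $\mu$, because $\sigma$ fixes $\lambda$. Together with Lemma \ref{factor}(b) and (c), this proves (c) for $k$.

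\emph{Step 3: a core symbol at the tail.} Suppose that it is $>$, and write $w=x_1x_2w''$. By Lemmas \ref{rel} and \ref{tail}(b), $A\U_p\V_p\C_j^>$ is filtered by $\U_p\Sigma_{j+1}$ and $\U_p\V_p\U_p\C_j=0$. Hence
$$AF_{\oo x_2w''}\C_j^>=F_{>x_2w''}\C_j,\qquad AF_{\x x_2w''}\C^>_j=F_{>x_2w''}\Sigma_{j+1}.$$

If $e=1$, then by (E4) we need the multiplicity of $(-)\x^k|{>}$ in these complexes. By Steps 1 and 2 it is given by (\ref{step}) with $N=E_j$ and $N=sw\,\Sigma_{j+1}$ respectively. The four resulting values are exactly those in (\ref{g}). If the core symbol is $<$, the same argument applies with $\U,\V$ interchanged, $A^*$ in place of $A$, and $\U_\tau\C^<_j$ in place of $\Sigma_{j+1}$.

If $e=0$, then for $x_1x_2=\oo\oo,\ \oo\x,\ \x\oo,\ \x\x$ the left side of (\ref{even}) equals, by (\ref{step}),
$$g_{j-1}(w''),\quad(1+t^{2j})g_j(w''),\quad(1+t^{2j+1})g_j(w''),\quad(1+t^{4j+3})g_{j+1}(w'').$$
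The last diagram in (\ref{even}) has $k-1$ crosses at the tail and a cap on the positions $1,2$. By induction, its multiplicity is $g_j(w'')$ if $x_1\ne x_2$ and $0$ otherwise. Subtracting, we again obtain (\ref{g}).

Thus $d_{\lambda\mu}=g_j(w)$, and Lemma \ref{factor}(b) gives $c_{\lambda\mu}$. This proves (b) for $k$.
\end{proof}

\begin{exs}
Let $G=SOSP(5,4)$ and $\lambda=0$, so that $f_\lambda=(-)\x^2|$.

1. The projective cover of the trivial module is filtered by seven complexes:
\begin{gather*}
\Delta_{(-)\x^2|},\qquad \Delta_{(+)\x|\x},\qquad \Delta_{(-)\x|\x}[2],\\
\Delta_{(-)\x|\oo\x}[1],\qquad\Delta_{(-)\x|\oo\oo\x},\qquad \Delta_{\oo|\x\x}[1],\qquad\Delta_{\oo|\x\oo\x}.
\end{gather*}
The first has class zero, and the classes of the next two cancel. The last four give the four terms of the formula for $[P_0]$ in \cite[Section 8.2]{GS2}.

2. Let $\mu=2\varepsilon_1+\varepsilon_2+\delta_1$, so that $f_\mu=(+)\x|\x$ and $\mu+\rho\in\Lambda^+$. Then $c_{0\mu}=1+t^3$. The trivial module occurs in both $\Gamma_0(G/B,\C_\mu)$ and $\Gamma_3(G/B,\C_\mu)$, although $b(\mu,0)=0$.
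\end{exs}

\end{document}
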